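# On dilute Fermi gases with anisotropic interactions beyond first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical fermions with a hard core and an anisotropic power-law interaction are considered in a trap or a layer. The leading interaction energy at low density is derived rigorously from the three-dimensional many-body Hamiltonian. The result is uniform in the system size and holds at every coupling below the threshold for binding. Neither an expansion in the anisotropy nor a single-mode approximation is used. For dipoles, the known first-order energy is shown to be asymptotically exact. For quadrupoles and higher multipoles it is not, and the correct dependence on the direction of the polarizing field is found.

## I. Introduction

In gases of magnetic atoms and polar molecules, the direction of a polarizing field controls the interaction [1,2]. Similar control has been proposed for particles with a quadrupole moment [3].

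Pikovski [4] treated these cases together, using potentials $P_n(\hat r\cdot\hat F)/r^{n+1}$, where $\hat F$ is the field direction. He deduced the dependence of the energy on $\hat F$ from symmetry and obtained the effective interaction in a layer in closed form. The energy of the layer is then proportional to $P_n(\cos\theta)$, where $\theta$ is the tilt of the field. These results take the anisotropy to first order and freeze the transverse motion. Diluteness alone does not justify either step, because the potential is strong at short distances.

Other work includes mean-field and higher-order calculations for layers [3,5,6] and anisotropic pseudopotentials [7,8]. The two-body $p$-wave problem in a tilted field was solved in Ref. [9]. The closest rigorous results are those of Lauritsen and Seiringer [10]. They found the leading interaction energy of the homogeneous spin-polarized gas for nonnegative radial potentials whose tail has a finite second moment. These assumptions exclude all multipole forces. Non-radial potentials have recently been treated for bosons [11].

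Here we allow anisotropy, attraction, long-range tails and confinement together (Sec. II). The energy and its angular dependence are obtained in a general trap (Sec. III) and in a layer (Sec. IV). Examples show that the new terms do not vanish (Sec. V). The proof is given in the appendices.

## II. Anisotropic interactions

We set $\hbar^2/2m=1$ and take the unit of length to be of the order of the Fermi wavelength. The Hamiltonian acts on antisymmetric wave functions and is

$$
H=\sum_i h_i+\sum_{i<j}V_\varepsilon(r_i-r_j),\qquad V_\varepsilon(r)=\varepsilon^{-2}V(r/\varepsilon). \tag{1}
$$

The dilute limit is $\varepsilon\to0$ with $V$ fixed, so individual collisions remain strong.

Two geometries are considered. They are labelled by the number $d$ of directions in which the confinement is weak on the scale $\varepsilon$.

- For $d=3$ we write $r=x\in\mathbb R^3$ and $h=-\Delta+W(x)$.
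- For $d=2$ we write $r=(x,z)$ with $x\in\mathbb R^2$, and $h=-\Delta+W(x)+z^2/w^4-1/w^2$. The ratio $w/\varepsilon$ is fixed and arbitrary. All transverse modes are retained.

The potential $V$ is even, equal to $+\infty$ for $|r|<1$, and bounded elsewhere. Its tail is

$$
V(r)=\Omega(\hat r)|r|^{-s}+O(|r|^{-s-1}),\qquad s>2,\quad s\ge d, \tag{2}
$$

with $\Omega$ Lipschitz continuous. In the marginal case $s=d+2$ we require

$$
\int_{S^{d-1}}\Omega(\hat x)\,\hat x_\alpha\hat x_{\alpha'}\,d\hat x=0\quad\text{for all }\alpha,\alpha'. \tag{3}
$$

All multipole tails $\Omega=\gamma P_n(\hat r\cdot\hat F)$, $s=n+1$, with even $n\ge2$ are covered in both geometries.

For $d=2$ we divide wave functions by the transverse ground state. The transverse energy then becomes $\int|\partial_z\Psi|^2$ with a Gaussian probability weight, which is understood in all integrals. The relative coordinate of a pair carries the measure

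$$
dm=d^2x\,\omega(z)\,dz,\qquad \omega(z)=\frac{e^{-z^2/2w^2}}{\sqrt{2\pi}\,w}. \tag{4}
$$

For $d=3$ we put $dm=d^3r$.

We assume that the particles do not bind. With $T=\sum_i(h_i-W(x_i))$, the assumption is that for some $0<t_0<1$

$$
t_0T+\sum_{i<j}V_\varepsilon(r_i-r_j)\ge0\quad\text{for every particle number}. \tag{5}
$$

By scaling, this condition is independent of $\varepsilon$.

For a hard core plus $\gamma P_n/r^{n+1}$, the values of $\gamma$ for which no cluster has negative energy form an interval. Appendix B shows that it contains a neighborhood of zero. Condition (5) holds throughout its interior. Outside the interval there are clusters with energy of order $-\varepsilon^{-2}$, and the ground state is not a dilute gas.

The short-distance problem is summarized by one matrix. Set $\varepsilon=1$. For $\beta\in\mathbb C^d$ and odd $u$ such that $\beta\cdot x+u$ vanishes in the core, let

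$$
q^t_\lambda[\beta,u]=\int_{|x|<\lambda}\Bigl(2t|\nabla u|^2+V|\beta\cdot x+u|^2\Bigr)dm . \tag{6}
$$

For $s\ge d+2$, the *scattering tensor* $A=A_1$ is defined by

$$
\bar\beta\cdot A_t\beta=\inf_u\lim_{\lambda\to\infty}q^t_\lambda[\beta,u], \tag{7}
$$

where $u$ has bounded support in $x$. It is a finite real symmetric matrix for $t>t_0$ (Appendix A). For $s<d+2$ we put $A_t=0$.

The long-distance part is $V_\infty(x)=\Omega(\hat x)|x|^{-s}$ for $s\le d+2$, and $V_\infty=0$ for $s>d+2$.

## III. Influence of geometry

Let $W\ge0$ be smooth and confining. Let $e_j$ and $\varphi_j$ be the eigenvalues and real orthonormal eigenfunctions of $-\Delta_x+W$. We work at chemical potential $\mu$ and write

$$
E=\inf\operatorname{spec}(H-\mu N),\qquad E_0=\sum_{e_j<\mu}(e_j-\mu),\qquad N_0=\#\{j:e_j<\mu\}.
$$

To include the thermodynamic limit, we let $W$ and $\mu$ depend on $\varepsilon$. The second derivatives of $W$ stay uniformly bounded, and $\mu$ stays in a compact subset of $(0,\infty)$. With

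$$
\varrho_M(x)=\sum_{e_j<M}\sum_{|\alpha|\le3}|\partial^\alpha\varphi_j(x)|^2, \tag{8}
$$

we assume the following, with constants independent of $\varepsilon$.

- **(T1)** For each $M$, $\varrho_M\le C_M$ and $\int\varrho_M\le C_MN_0$.
- **(T2)** $\lim_{\tau\to0}\limsup_{\varepsilon\to0}N_0^{-1}\#\{j:|e_j-\mu|<\tau\}=0$.
- **(T3)** If $s=d=3$, then $W\ge cz^2$ and $\varrho_M\le C_M/(1+z^2)$, where $z$ is one Cartesian coordinate.

A fixed harmonic trap with closed shells satisfies these conditions. So does a layer of growing area (Sec. IV).

Let $n_2(X,x)$ be the pair density of the ideal Fermi sea at the points $X\pm x/2\in\mathbb R^d$. Its behavior at small separation defines a symmetric matrix $G$:

$$
n_2(X,x)=x\cdot G(X)x+O(|x|^4). \tag{9}
$$

The effective interaction energy is

$$
U_{\rm eff}=\frac12\int\operatorname{tr}[AG(X)]\,dX+\frac12\lim_{\tau\to0}\iint_{|x|>\tau}V_\infty(x)\,n_2(X,x)\,dx\,dX. \tag{10}
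$$

**Theorem.** *Under the above assumptions, as $\varepsilon\to0$,*

$$
E=E_0+\eta\,U_{\rm eff}+o(\eta)N_0,\qquad \eta=\varepsilon^{\min(s-2,\,d)}. \tag{11}
$$

The separation into a contact part and a Born tail is familiar in two-body scattering [6–8]. The theorem establishes it for the many-body ground state. For three-dimensional hard spheres $A=8\pi\mathbb 1$. In a uniform gas this gives $2\varepsilon^3k_F^5/5\pi$ per particle, in agreement with Ref. [10].

Now let $d=3$, and let $V$ be axially symmetric about $\hat F$, with tail $\gamma P_n/r^{n+1}$. Its shorter-range part is otherwise arbitrary. Since $A$ commutes with rotations about $\hat F$,

$$
A=8\pi\bigl[v_\perp\mathbb 1+(v_\parallel-v_\perp)\hat F\otimes\hat F\bigr]. \tag{12}
$$

The scattering volumes $v_\parallel,v_\perp$ depend neither on $\hat F$ nor on the trap. Put $\bar G=\int G\,dX$. The addition theorem gives

$$
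U_{\rm eff}=4\pi v_\perp\operatorname{tr}\bar G+4\pi(v_\parallel-v_\perp)\,\hat F\cdot\bar G\hat F+\gamma\sum_mJ_{nm}Y^*_{nm}(\hat F), \tag{13}
$$

where

$$
J_{nm}=\frac{2\pi}{2n+1}\lim_{\tau\to0}\iint_{|x|>\tau}\frac{Y_{nm}(\hat x)}{|x|^{n+1}}\,n_2(X,x)\,dx\,dX .
$$

The first two terms of Eq. (13) are absent for $n=2$, and the last is absent for $n\ge6$. The table lists the resulting spherical harmonics in $\hat F$.

| Tail | Order of the energy | First-order term [4] | Any coupling satisfying (5) |
|---|---|---|---|
| dipole, $n=2$ | $\varepsilon$ | $\ell=2$ | $\ell=2$ |
| quadrupole, $n=4$ | $\varepsilon^3$ | $\ell=4$ | $\ell=0,2,4$ |
| $n\ge6$ | $\varepsilon^3$ | $\ell=n$ | $\ell=0,2$ |

Only combinations invariant under the point group of $W$ occur, because $n_2$ has that symmetry. For quadrupoles, the $\ell=4$ part is exactly linear in $\gamma$ and independent of the short-range forces. In a trap with cubic symmetry it is the only anisotropic part.

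## IV. Quasi two-dimensional geometry

Enclose the layer in a square of side $L$ by smooth walls of fixed profile that grow quadratically. Standard elliptic estimates give $\varrho_M\le C_M(1+W)^{-2}$ uniformly in $L$, and $N_0$ grows as $L^2$. This gives (T1), and also (T3) when $W$ contains the term $z^2/w^4$. Condition (T2) holds as $L\to\infty$, since the integrated density of states is continuous.

The theorem applies to every sequence $L(\varepsilon)\to\infty$, so the thermodynamic limit may be taken first. It is locally uniform in $\mu$, and the ideal-gas grand potential is strictly concave. A Legendre transformation therefore gives the same energy shift at fixed mean density $n_{2d}=k_F^2/4\pi$. We denote the shift per particle by $\Delta E$, and the angle between $\hat F$ and the normal by $\theta$.

### A. Layer much wider than the core

Take $d=3$ and $W=z^2/w^4$ inside the walls. Let $k_F^2w^2<2$, so that the ideal gas fills one band. Its pair distribution at in-plane distance $\rho$ is $g(\rho)=1-4J_1^2(k_F\rho)/(k_F\rho)^2$. The prediction of Ref. [4] is $\Delta E=\gamma\varepsilon^{n-1}\mathcal E_nP_n(\cos\theta)$, with

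$$
\mathcal E_n=\frac{n_{2d}}2\int d^2\rho\;g(\rho)\int dz\;\omega(z)\frac{P_n(z/r)}{r^{n+1}}. \tag{14}
$$

The inner integral is evaluated there in closed form.

Since $g\simeq k_F^2\rho^2/4$, the matrix $\bar G$ per particle is $k_F^4\omega(0)(\mathbb 1-\hat z\otimes\hat z)/16\pi$. The contact terms of Eq. (13) give

$$
\mathcal E_c(\theta)=\frac{k_F^4\,\omega(0)}6\Bigl[v_\parallel+2v_\perp-(v_\parallel-v_\perp)P_2(\cos\theta)\Bigr]. \tag{15}
$$

For $n=4$ the tail integral converges only conditionally. Equation (14) excludes a thin cylinder $\rho<\tau$, whereas Eq. (10) excludes a ball. The region between them contributes a finite amount, since

$$
\int_{r>\tau,\ \rho<\tau}\frac{\rho^2P_4(z/r)}{r^5}\,d^3r=-\pi\int_{-1}^1P_4(y)(1-y^2)\ln(1-y^2)\,dy=-\frac{2\pi}{35}. \tag{16}
$$

This enters the energy multiplied by $n_{2d}k_F^2\omega(0)/8$. We obtain

$$
\Delta E=\begin{cases}
\varepsilon\gamma\,\mathcal E_2P_2(\cos\theta)+o(\varepsilon), & n=2,\\[4pt]
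\varepsilon^3\Bigl[\mathcal E_c(\theta)+\gamma\Bigl(\mathcal E_4-\dfrac{k_F^4\omega(0)}{560}\Bigr)P_4(\cos\theta)\Bigr]+o(\varepsilon^3), & n=4,\\[8pt]
\varepsilon^3\mathcal E_c(\theta)+o(\varepsilon^3), & n\ge6.
\end{cases} \tag{17}
$$

To find the size of the correction for $n=4$, use $P_4(z/r)/r^5=\partial_z^4r^{-1}/24$ and $r^{-1}=\pi^{-1}\int K_0(|k|\rho)e^{ikz}dk$. These show that the inner integral in Eq. (14) has second moment $2\pi\omega(0)/3$. Hence $\mathcal E_4\simeq k_F^4\omega(0)/48$ for $k_Fw\ll1$. In this limit the true coefficient of $P_4$ is $32/35$ of the single-mode value.

### B. Layer of width comparable to the core

The case $d=2$ describes the limit of vanishing density with the interaction and the layer width held fixed. We use $\int_0^\infty g(\rho)\rho^{-2}d\rho=128k_F/45\pi$ and $P_2(0)=-1/2$. The theorem gives

$$
\Delta E=\begin{cases}
-\dfrac{16}{45\pi}\,\varepsilon\gamma k_F^3P_2(\cos\theta)+o(\varepsilon), & n=2,\\[8pt]
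\dfrac{\varepsilon^2k_F^4}{32\pi}\operatorname{tr}A(\theta)+o(\varepsilon^2), & n\ge4.
\end{cases} \tag{18}
$$

The first line is the Hartree–Fock value [5,6]; ordinary dipoles have $\gamma<0$. In the second line, virtual transverse excitations are included to all orders through Eq. (7).

## V. Examples

Both examples concern a hard core plus exactly $\gamma P_n(\hat r\cdot\hat F)/r^{n+1}$, with even $n\ge4$.

### A. Splitting of the scattering volumes

For $d=3$ and $\gamma=0$, the minimizer of Eq. (7) is $\beta\cdot x+u=(r-r^{-2})\,\beta\cdot\hat r$ outside the core. By Appendix A, the multipole term is a bounded perturbation of a coercive quadratic problem, so we may expand in $\gamma$. The first order vanishes by orthogonality of spherical harmonics. The second order gives

$$
\bar\beta\cdot A\beta=8\pi|\beta|^2-\tfrac12\gamma^2\langle f,(-\Delta)^{-1}f\rangle+O(\gamma^3).
$$

Here $f=(r^{-n}-r^{-n-3})P_n\,\beta\cdot\hat r$, and $\Delta$ is the Dirichlet Laplacian outside the core.

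The function $P_n\,\beta\cdot\hat r$ has components $\ell=n\pm1$. For each, the squared angular norm for a unit vector $\beta\parallel\hat F$ exceeds that for $\beta\perp\hat F$ by $2\pi n(n+1)/[(2n+1)^2(2\ell+1)]$. Therefore

$$
v_\parallel-v_\perp=-\frac{n(n+1)\gamma^2}{8(2n+1)^2}\Bigl(\frac{I_{n-1}}{2n-1}+\frac{I_{n+1}}{2n+3}\Bigr)+O(\gamma^3). \tag{19}
$$

The number $I_\ell>0$ is the expectation of $(-\Delta)^{-1}$ in channel $\ell$ for the radial function $r^{-n}-r^{-n-3}$.

For $n=4$, the radial solutions for $\ell=3$ and $\ell=5$ are

$$
\tfrac1{10}r^{-2}+\tfrac18r^{-5}-\tfrac9{40}r^{-4},\qquad \tfrac1{28}r^{-2}-\tfrac1{10}r^{-5}+\tfrac9{140}r^{-6}.
$$

They give $I_3=97/14400$ and $I_5=139/44100$.

Thus the $P_2$ term in Eq. (15) is present for small $\gamma\ne0$, although the potential has no $\ell=2$ component. For $n\ge6$ it is the leading anisotropy.

### B. Magic angles in a thin layer

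Let $d=2$, and let $\psi_1,\psi_2$ be the minimizing functions $x_\alpha+u$ for $\gamma=0$. The sum $\psi_1^2+\psi_2^2$ is invariant under rotations about $z$. Using these as trial functions and applying the addition theorem gives

$$
\operatorname{tr}A(\theta)<a_0+a_1\gamma P_n(\cos\theta)\qquad(\gamma\ne0), \tag{20}
$$

where $a_0$ is the hard-core value and $a_1=\int(\psi_1^2+\psi_2^2)P_n(z/r)r^{-n-1}dm$.

The inequality is strict. Otherwise $\psi_\alpha$ would solve the Euler–Lagrange equation both with and without the multipole term, which forces $\psi_\alpha=0$.

The first-order result is thus a strict upper bound whenever (5) holds. In particular, tilting the field to a zero of $P_n$ does not switch off the multipole force. It lowers the energy at order $k_F^4$, for either sign of $\gamma$.

## VI. Summary and conclusions

The leading interaction energy of a dilute spin-polarized Fermi gas has been determined for anisotropic forces of any strength below the binding threshold. It is given by the Born energy of the tail if $s<d+2$, by a scattering tensor if $s>d+2$, and by both in the marginal case. This confirms the first-order theory for dipoles and corrects it for all higher multipoles.

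The proof assumes a hard core and zero temperature, and it gives no rate for the remainder. The binding threshold itself is not covered, nor are metastable gases whose potentials support bound states.

## Appendix A: The two-body problem

Here $\varepsilon=1$, all functions are odd in $r$, and norms refer to $L^2(\{|x|<\lambda\},dm)$. Let $\zeta$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between.

An odd function of $x$ has zero mean on spheres, so its angular gradient controls $\int|f|^2/|x|^2$. For $d=2$ we apply this to the transverse average of $f$ and bound the rest by the oscillator gap. In both geometries,

$$
\int_{|x|<\lambda}\frac{|f|^2}{(1+|x|)^2}\,dm\le C\|\nabla f\|^2. \tag{A1}
$$

**Lemma 1.** *Fix $t>t_0$. The matrix $A_t$ is finite and continuous in $t$. As $\lambda\to\infty$,*

$$
\inf_uq^t_\lambda[\beta,u]\ge\begin{cases}\bar\beta\cdot A_t\beta-o(1)|\beta|^2,&s\ge d+2,\\ -C\lambda^{d+2-s}|\beta|^2,&s<d+2,\end{cases}
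$$

*where no boundary condition is imposed at $|x|=\lambda$.*

*Proof.* Write $\beta\cdot x+u=(1-\zeta(|r|))\,\beta\cdot x+f$, so that $f$ vanishes in the core. Split $q^t_\lambda=q_0+q_1+q_2$ according to the degree in $f$. With $\Xi=\max(1,\lambda^{d+2-s})$, we claim that for large $\lambda$

$$
|q_0|\le C\,\Xi|\beta|^2,\qquad |q_1|\le C\,\Xi^{1/2}|\beta|\,\|\nabla f\|,\qquad c\|\nabla f\|^2\le q_2\le C\|\nabla f\|^2. \tag{A2}
$$

The first bound follows from Eqs. (2) and (3). These also show that $q_0$ converges as $\lambda\to\infty$ when $s\ge d+2$.

The second follows from (A1) and the Cauchy–Schwarz inequality. Outside the core we use $\int V^2(1+|x|)^4dm<\infty$ if $s\ge d+2$, and $\int_{|x|<\lambda}|V||x|^2dm\le C\,\Xi$ otherwise. The upper bound on $q_2$ follows from (A1).

For the lower bound, let $\chi=1$ for $|x|<\sqrt\lambda$, and let it decrease linearly in $\ln|x|$ to zero at $|x|=\lambda$. By (A1) and $s>2$,

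$$
\|\nabla(\chi f)\|\le\Bigl(1+\frac C{\ln\lambda}\Bigr)\|\nabla f\|,\qquad \int_{\sqrt\lambda<|x|<\lambda}|V||f|^2dm=o(1)\|\nabla f\|^2. \tag{A3}
$$

Condition (5) for two particles with a widely spread center of mass gives $\int(2t_0|\nabla(\chi f)|^2+V|\chi f|^2)dm\ge0$. Hence $q_2\ge(2t-2t_0-o(1))\|\nabla f\|^2$. This proves (A2), and the lemma for $s<d+2$ follows.

For $s\ge d+2$, (A2) also holds at $\lambda=\infty$ for functions of bounded support in $x$. In their completion in the gradient norm there is a unique minimizer, linear in $\beta$. Thus $A_t$ is a finite real symmetric matrix. It is concave in $t$ and hence continuous.

At finite $\lambda$, (A2) lets us restrict the infimum to $\|\nabla u\|\le C|\beta|$. By (A3) and the convergence of the integrals above, $q^t_\infty[\beta,\chi u]\le q^t_\lambda[\beta,u]+o(1)|\beta|^2$. ∎

The next construction combines a radial displacement, as in the unitary correlation operator method [12], with a small rotation in the spirit of Ref. [13].

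**Lemma 2.** *Given $\kappa>0$, for large $\lambda$ there is an isometry $\mathcal C$ of the odd functions such that $\mathcal Cf$ vanishes in the core and equals $f$ for $|x|>2\lambda/3$. For every odd $f=\beta\cdot x+u\in H^1$,*

$$
\int_{|x|<\lambda}\bigl(2|\nabla\mathcal Cf|^2+V|\mathcal Cf|^2-2|\nabla f|^2\bigr)dm\le\bar\beta\cdot A\beta+\kappa|\beta|^2+C_\kappa\|\nabla u\|^2 .
$$

*For $s<d+2$, the first two terms on the right are replaced by $C\lambda^{d+2-s}|\beta|^2$.*

*Proof.* Choose functions $u_\alpha$ of bounded support in $x$ such that $u_\beta=\sum_\alpha\beta_\alpha u_\alpha$ attains Eq. (7) up to $\kappa|\beta|^2/2$. For $s<d+2$ take $u_\alpha=-\zeta(|r|)x_\alpha$.

Let $y:[1,\infty)\to[0,\infty)$ be smooth, with $y'>0$, $y(1)=0$, and $y(r)=r$ for $r\ge2$. Define

$$
(Jf)(r\hat r)=\frac{y(r)}r\sqrt{y'(r)}\,f(y(r)\hat r)
$$

outside the core, and $Jf=0$ inside. For $d=2$ include the square root of the ratio of Gaussian weights at $y(r)\hat r$ and $r\hat r$. Then $J$ is an isometry. The gradient energy of $Jf$ in $|r|<2$ is at most $C\int_{|r|<2}(|\nabla f|^2+|f|^2/|r|^2)$. Since $f$ is odd, $\|\nabla Jf\|\le C\|\nabla f\|$.

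Put $\phi_\alpha=x_\alpha+u_\alpha-Jx_\alpha$. Let $\xi_\alpha$ be $x_\alpha$ times a smooth radial bump in $\lambda/3<|x|<2\lambda/3$, normalized by $\langle\xi_\alpha,x_{\alpha'}\rangle=\delta_{\alpha\alpha'}$. Then $\|\xi_\alpha\|\le C\lambda^{-(d+2)/2}$ and $\|\nabla\xi_\alpha\|\le C\lambda^{-(d+4)/2}$. Set

$$
B=\sum_\alpha\bigl(|\phi_\alpha\rangle\langle\xi_\alpha|-|\xi_\alpha\rangle\langle\phi_\alpha|\bigr),\qquad \mathcal C=e^BJ .
$$

This is an isometry with the stated support properties.

By (A1), $\|\nabla Bf\|\le C_\kappa\lambda^{-d/2}\|\nabla f\|$. Also $BJx_\alpha=\phi_\alpha+o(1)$ in the gradient norm. Expanding the exponential gives

$$
\mathcal Cf=\beta\cdot x+u_\beta+e,\qquad \|\nabla e\|\le C\|\nabla u\|+o(1)|\beta| .
$$

Since $\mathcal Cf-f$ vanishes near $|x|=\lambda$, we have $\int\nabla_x(\mathcal Cf-f)\,dm=0$. The integral in the lemma therefore equals $q^1_\lambda[\beta,u_\beta+e]-2\|\nabla u\|^2$. The claim follows from (A2) and Young's inequality. ∎

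## Appendix B: Removal of close clusters

Put

$$
b=\eta^{1/(d+3)},\qquad \Lambda=|\ln\varepsilon| .
$$

Both $b$ and $\varepsilon/b$ are positive powers of $\varepsilon$. Distances between particles refer to the $x$ coordinates unless stated otherwise. Mixed states are written as vectors $\Psi$ with values in an auxiliary Hilbert space.

For a normalized state, let $U$ be its interaction energy, and let

$$
K=\Bigl\langle\sum_i(h_i-\mu)\Bigr\rangle-E_0\ge0 .
$$

A quantity is *negligible*, written $\mathfrak o$, if it is bounded by $o(1)(K+\eta N_0)$ uniformly in the state.

Fix $M\ge2\mu$, and let $P=1(h<M)$ and $Q=1-P$. For $d=2$ and small $\varepsilon$, functions in the range of $P$ do not depend on $z$. Split the annihilation operator accordingly, $a(r)=p(x)+q(r)$. The energy $K_Q$ and the number $N_Q$ of particles in the range of $Q$ satisfy

$$
\int\|\nabla q(r)\Psi\|^2\le K_Q\le\frac K{1-\mu/M},\qquad N_Q\le\frac{K_Q}M. \tag{B1}
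$$

In particular, $\langle N\rangle+\langle\sum_iW(x_i)\rangle\le C(K+N_0)$.

The Pauli principle gives $\|\partial^\alpha p(x)\|^2\le\varrho_M(x)$ for $|\alpha|\le3$. Let $\mathcal A$ be any event that is preserved when a particle is added. Then $1_{\mathcal A}\,p=1_{\mathcal A}\,p\,1_{\mathcal A}$, so

$$
\|1_{\mathcal A}\,\partial^\alpha p(x)\Psi\|^2\le\varrho_M(x)\|1_{\mathcal A}\Psi\|^2. \tag{B2}
$$

Let $\delta_i^{(k)}$ be the distance from particle $i$ to its $k$th nearest neighbor, and define

$$
Y_k(R)=\Bigl\langle\sum_i\frac{1(\delta_i^{(k)}<R)}{(\delta_i^{(1)}+\varepsilon)^2}\Bigr\rangle .
$$

The following is a local version of the nearest-neighbor inequalities of Ref. [14].

**Lemma 3.** *Every fermionic state satisfies $Y_1(\infty)\le C\langle T\rangle$. For bounded $R\ge\varepsilon$,*

$$
Y_1(R)\le C(K+R^dN_0),\qquad Y_2(R)\le C(K+R^{2d+2}N_0).
$$

*Proof.* Take a randomly shifted grid of root cubes of side $24R$ in $\mathbb R^d$. Subdivide them dyadically, down to leaves of side in $[\varepsilon,2\varepsilon)$. A cube $B$ has side $\ell_B$ and contains $n_B$ particles.

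Suppose $\delta_i^{(k)}<R$ with $k\le2$. With probability at least $2/3$, the root of $i$ holds more than $k$ particles, and $i$ shares a cube of side at most $24(\delta_i^{(1)}+\varepsilon)$ with its nearest neighbor. It therefore suffices to bound

$$
\Sigma=\sum_B\ell_B^{-2}(n_B-1)_+ ,
$$

summed over the cubes in such roots.

Unless $B$ is a leaf, $(n_B-1)_+$ exceeds the corresponding sum over its children by at most $2^d\,1(n_B\ge2)$. Call $B$ *minimal* if $n_B\ge2$ and no child has this property. Summing geometric series gives

$$
\Sigma\le C\sum_{\rm leaves}\varepsilon^{-2}(n_B-1)_++C\sum_{\text{minimal non-leaves}}\ell_B^{-2}.
$$

The Neumann operator in a leaf has one zero mode and a gap of order $\varepsilon^{-2}$. By the Pauli principle, the first sum is bounded by a constant times the kinetic energy of the particles involved.

A minimal non-leaf holds at most $2^d$ particles. Call a cube *special* if $2\le n_B\le2^d$ and it is either a root or has fewer particles than its parent. Passing to the largest ancestor with the same particles bounds the second sum by

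$$
C\sum_{B\text{ special}}\ \sum_{i<j\in B}(|x_i-x_j|+\varepsilon)^{-2}.
$$

Moving particles within $B$ does not change whether $B$ is special. We may thus use

$$
\int_{B\times B}\frac{|f|^2}{(|x_1-x_2|+\varepsilon)^2}\le C\int_{B\times B}|\nabla f|^2
$$

for antisymmetric $f$. To obtain this, extend $f$ by reflection, multiply by a symmetric cutoff, and apply (A1). The Poincaré inequality controls the cutoff error, because $f$ has mean zero.

Each particle lies in at most $2^d$ special cubes. Averaging over the grid, we conclude that

$$
Y_k(R)\le C\operatorname{Av}\sum_{\text{roots }B}\int_B\|1(n_B\ge k)\nabla a(r)\Psi\|^2 .
$$

This gives the first claim. Now insert $a=p+q$ with $M=2\mu$. By (B1) and (B2),

$$
Y_k(R)\le CK+CR^d\operatorname{Av}\sum_{\text{roots }B}\operatorname{Prob}(n_B\ge k).
$$

The last sum is at most $\langle N\rangle$ for $k=1$, and at most $CR^2Y_1(CR)$ for $k=2$. ∎

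**Condition (5) for small $|\gamma|$.** Set $\varepsilon=1$, and let $D_i\ge\max(1,\delta_i^{(1)})$ be the three-dimensional nearest-neighbor distance. Then

$$
\Bigl|\sum_{i<j}\frac{P_n(\hat r_{ij}\cdot\hat F)}{r_{ij}^{n+1}}\Bigr|\le C\sum_iD_i^{-n-1}.
$$

For $n\ge4$, assign each pair to the member with smaller $D_i$ and sum over its partners, which are $D_i$-separated.

For $n=2$, follow Onsager [15] and replace each dipole by a uniformly polarized ball of diameter $D_i$. The mutual energies are unchanged. Both the total field energy and the sum of self-energies lie between $0$ and $C\sum_iD_i^{-3}$.

In both cases Lemma 3 bounds the right-hand side by $CT$, which proves (5) for small $|\gamma|$.

**Sparse configurations.** Split $V_\varepsilon=V^<+V^>$ at $|x|=b$. Call a configuration *$R$-sparse* if each particle has at most one other within distance $R$. For such a configuration, any point $r$, and $b\le\ell\le R\le b\Lambda^2$,

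$$
\sum_{j:\,|x-x_j|\ge\ell}|V^>(r-r_j)|\le C\eta\,\ell^{-d-2}. \tag{B3}
$$

For $s>d$ this follows by summing $|V^>|\le C\eta|x|^{-\min(s,d+2)}$.

For $s=d=3$ we first omit from $V^>$ all pairs with $\max(|z_i|,|z_j|)>\varepsilon^{-2}$. The sum in (B3) is then at most $C\eta\ell^{-3}\Lambda$, which suffices. In any configuration respecting the hard core, the omitted terms total at most

$$
C\sum_j1(|z_j|>\varepsilon^{-2})\,\varepsilon^{-2}\ln(|z_j|/\varepsilon)\le C\varepsilon^2\Lambda\sum_jW(x_j).
$$

The omission is therefore negligible, and it is understood from now on.

**Lemma 4.** *For every state $\Psi$ there is a state $\Psi'$ supported on $R$-sparse configurations, with $b\Lambda\le R\le b\Lambda^2$, such that $K'\le K+\mathfrak o$. If $\Psi$ respects the hard core, then for $t_0\le t\le1$,*

$$
tK+U\ge tK'+U'-\mathfrak o .
$$

*Proof.* The scales $R=4^jb\Lambda\le b\Lambda^2$, $j\ge0$, give disjoint intervals $(R/2,2R)$, and their number tends to infinity. Also $(b\Lambda^2)^{2d+2}=o(\eta)$. By Lemma 3, one of these scales satisfies

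$$
Z:=\Bigl\langle\sum_i\frac{1(R/2<\delta_i^{(2)}<2R)}{(\delta_i^{(1)}+\varepsilon)^2}\Bigr\rangle=\mathfrak o .
$$

We use a configuration-dependent form of geometric localization [16]. For each set $S$ of particle labels put

$$
\Theta_S=\prod_{i\in S}\sin\alpha_i\prod_{i\notin S}\cos\alpha_i,\qquad \alpha_i=\frac\pi2\,\zeta(\delta_i^{(2)}/R).
$$

Then $\sum_S\Theta_S^2=1$ and $\sum_S|\nabla\Theta_S|^2=\sum_i|\nabla\alpha_i|^2$. Since $|\nabla\delta_i^{(2)}|^2=2$ almost everywhere, the localization error in the kinetic energy is at most $CZ$.

The function $\Theta_S\Psi$ is antisymmetric within $S$ and within its complement. Define $\Psi'$ by tracing out the particles in $S$ and summing over $S$. This state is $R$-sparse.

The expected number of removed particles is at most $CR^2Y_2(2R)=\mathfrak o$, so their chemical-potential term is negligible. Their trap energy is nonnegative. By (5), so is their mutual interaction plus $t$ times their kinetic energy.

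It remains to bound the interaction between a removed particle $i$ and a retained particle $j$. Distances of at least $R/2$ contribute at most $Cb$ per removed particle, by (B3). If the distance is smaller, then $\delta_j^{(2)}>R$ implies that $j$ is the nearest neighbor of $i$ and that $R/2<\delta_i^{(2)}<2R$. Outside the core $|V_\varepsilon|\le C(|x|+\varepsilon)^{-2}$, so these terms total at most $CZ$. ∎

## Appendix C: Proof of the theorem

### 1. Close pairs

Let $\Psi$ be sparse as in Lemma 4. Define the vector-valued odd functions

$$
f_X(r)=a(X-r/2)\,a(X+r/2)\Psi,\qquad \Phi_X(x)=p(X-x/2)\,p(X+x/2)\Psi .
$$

For $d=2$, $X$ includes the transverse center of mass, on which $\Phi_X$ does not depend. Put $\beta_X^0=\nabla\Phi_X(0)$. Taylor's formula and (T1) give

$$
\int\|\beta^0_X\|^2dX\le C_MN_0,\qquad \int\|\nabla\Phi_X(x)-\beta_X^0\|^2dX\le C_MN_0|x|^4. \tag{C1}
$$

Let $\Pi_X$ project on configurations with no particle within $2b$ of $X$. Sparseness gives $f_X=\Pi_Xf_X$ for $|x|<b$. Put

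$$
\beta_X=\Pi_X\beta_X^0,\qquad u_X=f_X-\beta_X\cdot x .
$$

By (B2),

$$
\int\|\beta_X-\beta^0_X\|^2dX\le C_Mb^d\langle N\rangle. \tag{C2}
$$

We claim that

$$
\int dX\int_{|x|<b}\|\nabla_ru_X\|^2dm\le K_Q+\mathfrak o. \tag{C3}
$$

With subscripts for the two positions, write $f_X-\Phi_X=(a_2q_1+q_2p_1)\Psi$. We have $|\nabla_r|^2\le(|\nabla_1|^2+|\nabla_2|^2)/2$, so by symmetry it suffices to differentiate this expression in $r_1$. There are three contributions to (C3).

- The term $\Pi_Xa_2\nabla q_1\Psi$ contributes at most $\int\|\nabla q_1\Psi\|^2\le K_Q$. Indeed, for given $r_1$, at most one particle can lie within $b$ of it while no other lies within $2b$ of their midpoint.
- The term $q_2\nabla p_1\Psi$ contributes at most $C_Mb^dN_Q$.
- The remainder $\Phi_X-\beta_X^0\cdot x$ contributes at most $C_Mb^{d+4}N_0=C_Mb\,\eta N_0$, by (C1).

The last two are negligible, and so are the cross terms. This proves (C3).

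### 2. The tail

Use the same decomposition of $f_X-\Phi_X$. The vector $q_1\Psi$ is supported on sparse configurations, so (B3) gives

$$
\iint|V^>|\,\|a_2q_1\Psi\|^2\le CbN_Q .
$$

The Pauli bound and (C1) give

$$
\iint|V^>|\,\|q_2p_1\Psi\|^2\le C_M\eta b^{-2}N_Q,\qquad \iint|V^>|\,\|\Phi_X\|^2\le C_M\eta\Lambda N_0 .
$$

For $s=d=3$, (T3) is used at large distances. Since $b\Lambda\to0$, the Cauchy–Schwarz inequality lets us replace $f_X$ by $\Phi_X$ in the expectation $U^>$ of $V^>$, with a negligible error.

For $s=d=3$ the omitted pairs can now be restored at a cost $o(\eta)N_0$. This uses $\sum_{e_j<M}\int z^2\varphi_j^2\le C_MN_0$, which follows from (T1) and (T3).

By Eq. (2), the transverse average of $V^>$ differs from $\eta V_\infty$ on $|x|>b$ by at most $C\eta(\varepsilon/b)^c|x|^{-\min(s,d+2)}$, for some $c>0$. This difference is negligible.

Finally, consider the region $|x|<\tau$ in $\iint V_\infty\|\Phi_X\|^2$. By (C1), it contributes $O(\tau^{d+2-s})N_0$ if $s<d+2$. If $s=d+2$, Eq. (3) cancels the quadratic term, and the principal value is $O(\tau^2)N_0$. Taking $\tau=b$, we find

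$$
U^>=\frac\eta2\lim_{\tau\to0}\iint_{|x|>\tau}V_\infty(x)\|\Phi_X(x)\|^2\,dx\,dX+\mathfrak o. \tag{C4}
$$

### 3. Comparison with the Fermi sea

Let $\Psi_0$ be the Fermi sea, $P_-=1(h<\mu)$ and $P_+=1-P_-$. Define $0\le D\le1$ by

$$
\langle f,Df\rangle=\|a(P_+f)\Psi\|^2+\|a^\dagger(P_-f)\Psi\|^2 .
$$

Then $K=\operatorname{tr}(|h-\mu|D)$, so $\operatorname{tr}D\le K/\tau+\#\{j:|e_j-\mu|<\tau\}$. By (T2),

$$
\operatorname{tr}D=o(1)(N_0+K/\eta).
$$

Normal order a product of four field operators relative to $\Psi_0$. Every nonconstant term has a particle or hole annihilator on the far right, or a creator on the far left. Hence

$$
\Bigl|\,\|a(f_2)a(f_1)\Psi\|^2-\|a(f_2)a(f_1)\Psi_0\|^2\Bigr|\le C\|f_1\|\|f_2\|\bigl(\|D^{1/2}f_1\|\|f_2\|+\|f_1\|\|D^{1/2}f_2\|\bigr).
$$

Apply this to the kernel $P(\cdot,x)$ and its first derivatives in $x$. Each of these satisfies $\int\|D^{1/2}f\|^2dx\le(1+M)\operatorname{tr}D$.

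It follows that $\int\langle\beta_X^0,A_t\beta_X^0\rangle\,dX$, and the part $|x|>\tau$ of the integral in (C4), differ from their values in $\Psi_0$ by at most $C_{M,\tau}(N_0\operatorname{tr}D)^{1/2}$. The part $|x|<\tau$ was bounded above, uniformly in the state. We let $\varepsilon\to0$ and then $\tau\to0$, and use (C2). The result is

$$
\frac{\varepsilon^d}2\int\langle\beta_X,A_t\beta_X\rangle\,dX+U^>=\eta\,U^t_{\rm eff}+\mathfrak o, \tag{C5}
$$

where $U_{\rm eff}^t$ is Eq. (10) with $A_t$ in place of $A$.

### 4. Lower bound

As in Ref. [17], only the kinetic energy above a cutoff is spent on two-body scattering. Fix $t_0<t<1$, and take $M$ so large that $t'=t(1-\mu/M)>t_0$. For a sparse state, (B1) and (C3) give

$$
tK+U^<\ge\frac12\int dX\int_{|x|<b}\Bigl(2t'\|\nabla u_X\|^2+V_\varepsilon\|\beta_X\cdot x+u_X\|^2\Bigr)dm-\mathfrak o .
$$

Apply Lemma 1 componentwise with $\lambda=b/\varepsilon$; rescaling supplies a factor $\varepsilon^d$. For $s<d+2$, note that $\varepsilon^d\lambda^{d+2-s}=\eta b^{d+2-s}=o(\eta)$. Together with (C5), this gives $tK+U\ge\eta U^{t'}_{\rm eff}-\mathfrak o$.

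Lemma 4 extends this inequality to every state of finite energy. Thus

$$
K+U\ge(1-t)K+\eta U^{t'}_{\rm eff}-o(1)(K+\eta N_0).
$$

For small $\varepsilon$ the terms containing $K$ have a nonnegative sum. Let $\varepsilon\to0$, and then $t\to1$ and $M\to\infty$. Continuity of $A_t$ gives the lower bound in Eq. (11).

### 5. Upper bound

Apply Lemma 4 to $\Psi_0$. This yields an $R$-sparse state with $K=o(\eta)N_0$. By (C3),

$$
\int dX\int_{|x|<b}\|\nabla u_X\|^2dm=o(\eta)N_0 .
$$

By (A1) and (C1), the expected number of close pairs, those with $|x|<b$, is at most $Cb^{d+2}N_0$.

Divide the support of this state according to which pairs are close. Close pairs are disjoint and far from all other particles. Changing their relative coordinates within $|x|<b$, at fixed centers of mass, therefore does not change which pairs are close.

Apply the rescaled isometry of Lemma 2 to the relative coordinate of every close pair. The result is normalized, antisymmetric and $R/2$-sparse, and it respects the hard core. The pieces join in $H^1$, because $\mathcal Cf=f$ near $|x|=b$.

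The particle number is unchanged. So is the kinetic energy of the centers of mass and of the unpaired particles. The remaining changes are as follows.

- **Trap energy.** Since $W(X+x/2)+W(X-x/2)=2W(X)+O(b^2)$, it changes by $O(b^{d+4})N_0=o(\eta)N_0$.
- **Tail energy.** Only terms involving a member of a close pair change. By (B3) they total $O\bigl(\eta(b/R)^{d+2}\bigr)N_0=o(\eta)N_0$.
- **Relative motion.** By Lemma 2, the change in relative kinetic energy plus the expectation of $V^<$ is at most
$$
\frac{\varepsilon^d}2\int\langle\beta_X,A\beta_X\rangle\,dX+C\kappa\eta N_0+o(\eta)N_0 .
$$

With (C5), this gives $E\le E_0+\eta U_{\rm eff}+(C\kappa+o(1))\eta N_0$. Since $\kappa>0$ is arbitrary, the theorem follows. ∎
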